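\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\K}{\mathcal K}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\bV}{\mathbf V}
\newcommand{\br}{\mathbf r}
\begin{document}
\title{On multicomponent turbulence, the planar limit,\\ and random Galilean invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
It is shown that $N$ weakly coupled copies of the Navier-Stokes field, with any constant energy-conserving coupling tensor, cannot recover random Galilean invariance as $N\to\infty$. No internal symmetry is assumed. Uniform random sweeping destroys the correlation of an equilateral triad at no less than half the rate found in the direct interaction approximation. The constant $1/2$ is optimal and is attained by the planar matrix model. A model that is nearly invariant is close, uniformly in $N$, to independent Navier-Stokes fluids carrying passive vector fields.
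\end{abstract}
\maketitle

Let $\bu(\br,t)$ be a periodic flow with viscosity $\nu$ and pressure $p$,
\begin{equation}
\partial_t\bu+(\bu\cdot\nabla)\bu+\nabla p=\nu\nabla^2\bu ,\qquad \nabla\cdot\bu=0 .
\label{NS}
\end{equation}
A large-$N$ model of its statistics \cite{Kra61,MW,KZ} starts $N$ solenoidal fields $\bu_s$ from independent members of the initial ensemble and couples them:
\begin{equation}
\partial_t\bu_s+A_{slm}(\bu_l\cdot\nabla)\bu_m+\nabla p_s=\nu\nabla^2\bu_s .
\label{model}
\end{equation}
Repeated copy indices are summed. We allow any real tensor with $A_{slm}=A_{mls}$, the symmetry by which the nonlinearity conserves energy. Thus the matrices $(L_l)_{sm}=A_{slm}$ are symmetric, and we write $L_y=y_lL_l$. Unless stated otherwise, each copy is advected with the same total strength as in (\ref{NS}):
\begin{equation}
M\equiv\sum_lL_l^2=I .
\label{norm}
\end{equation}
Norms of tensors and matrices are Euclidean, so $\|A\|^2=\tr M=N$. The strongest interaction among three linear combinations of the copies is
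\begin{equation}
\lambda=\max_{|x|=|y|=|z|=1}A_{slm}x_sy_lz_m .
\label{lambda}
\end{equation}
For (\ref{NS}) one has $\lambda=1$. We call a sequence of models \emph{weakly coupled} if $\lambda\to0$. This is the mean-field situation: the nonlinearity is of order one, but no three modes carry a finite part of it.

L'vov, Podivilov and Procaccia \cite{LPP} argued that Galilean invariance leaves no room for a continuous symmetry of the copies, and so removes the usual source of simplification at large $N$. That argument does not address models without such a symmetry, and we shall see that its group-theoretic step fails. Here we prove an obstruction for every $A$. We define a number $\epsilon$ that measures the violation of Kraichnan's \emph{random} Galilean invariance \cite{Kra64}. It equals 0 for (\ref{NS}) and 1 in the direct interaction approximation (DIA). The main result is
\begin{equation}
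\epsilon\ \ge\ \tfrac12\,(1-\lambda^2),
\label{main}
\end{equation}
with the best possible constant. We also obtain a valid form of the restriction on Lie groups, and we describe all models with small $\epsilon$.

We begin with the effect of sweeping. A random Galilean transformation adds a random uniform velocity to each member of the ensemble. In (\ref{model}) it therefore adds independent uniform velocities $\bV_s$ to the copies. We take their Cartesian components to be independent centered Gaussians. They are either \emph{frozen}, with variance $v^2$, or \emph{white} in time, with correlator $2D\delta(t-t')$ in the Stratonovich sense. In (\ref{NS}) both kinds of sweeping are removed by a change of frame and have no effect on energy transfer.

In (\ref{model}) the time derivative of a Fourier amplitude $\bu(\bk)$, $\bk\ne0$, regarded as a vector in copy space, acquires the term $-i(\bk\cdot\bV_j)L_j\bu(\bk)$. Energy is transferred by the products $\bu(\bk_1)\otimes\bu(\bk_2)\otimes\bu(\bk_3)$ with $\bk_1+\bk_2+\bk_3=0$. On them sweeping acts as $-i\Omega$, where
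\begin{equation}
\Omega=\sum_j\sum_{a=1}^3(\bk_a\cdot\bV_j)L_j^{(a)}\equiv\sum_\iota V_\iota\Omega_\iota .
\label{Omega}
\end{equation}
The superscript shows on which of the three copy indices a matrix acts, and $\iota$ runs over the $3N$ components of the $\bV_j$. For (\ref{NS}), $\Omega=0$. Define
\begin{align}
\Sigma&=\sum_\iota\Omega_\iota^2=\sum_j\sum_{a,b}(\bk_a\cdot\bk_b)L_j^{(a)}L_j^{(b)},\nonumber\\
\K&=\frac16\sum_j\sum_{a<b}\big(L_j^{(a)}-L_j^{(b)}\big)^2,\quad
\epsilon=\frac{\langle A,\K A\rangle}{N}.
\label{K}
\end{align}
Since $6\K=9-\sum_j(\sum_aL_j^{(a)})^2$, we have $0\le\K\le3/2$.

The Gram matrix $(\bk_a\cdot\bk_b)$ annihilates $(1,1,1)$. Let $\kappa$ be the smaller of its other two eigenvalues, which is positive unless the triad is collinear. The Gram matrix dominates $\kappa(\delta_{ab}-1/3)$, and for an equilateral triad of side $k$ the two are equal, with $\kappa=3k^2/2$. Hence
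\begin{equation}
\Sigma\ge2\kappa\K,\qquad \Sigma=3k^2\K\ \ \text{(equilateral)}.
\label{Sigma}
\end{equation}

If $A$ is totally symmetric, (\ref{K}) gives
\begin{equation}
N\epsilon=\tr M^2-T,\qquad T=\sum_{j,l}\tr(L_jL_lL_jL_l).
\label{T}
\end{equation}
Here $T$ is the tetrahedral contraction of four tensors $A$, and $T/N=1-\epsilon$ is the weight of the first vertex correction. In this case $\langle A,\Sigma A\rangle=N\epsilon\sum_ak_a^2$ for every triad. The DIA omits vertex corrections and so corresponds to $\epsilon=1$.

These operators govern an observable quantity. Let the unitary matrix $G_\bk(t)$ solve $\dot G_\bk=-i(\bk\cdot\bV_j)L_jG_\bk$ with $G_\bk(0)=I$. For an equilateral triad put $W=G_{\bk_1}\otimes G_{\bk_2}\otimes G_{\bk_3}$, so that $\dot W=-i\Omega W$, and define
\begin{equation}
f(t)=N^{-1}\E\langle A,W(t)A\rangle ,
\label{f}
\end{equation}
where $\E$ is the ensemble average. Let $\mathbf n$ be the unit normal to the plane of the triad, and $\mathbf e$ a unit vector in that plane orthogonal to $\bk_2$. Take the initial fields
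\[
\bu_s-\bV_s=g\,\mathbf e\,a_se^{i\bk_2\cdot\br}+\mathbf n\,b_se^{i\bk_3\cdot\br}+\text{c.c.},
\]
with independent standard complex Gaussians $a_s,b_s$. The solution of (\ref{model}) has zero pressure. The wave along $\mathbf e$ has the exact amplitude $ge^{-\nu k^2t}G_{\bk_2}a$, and the components $\theta_s$ along $\mathbf n$ are passively advected. To first order in $g$, the amplitude of $\theta$ at $\bk_2+\bk_3=-\bk_1$ is
\[
\theta'=-ig(\mathbf e\cdot\bk_3)\,G_{-\bk_1}(t)\int_0^te^{-\nu k^2(t+t')}\chi(t')\,dt',
\]
where $\chi_s=(W^TA)_{slm}a_lb_m$. The energy per copy delivered to this mode is therefore
\begin{equation}
\frac{\E|\theta'|^2}{N}=\frac{3g^2k^2}{4}\!\int_0^t\!\!\int_0^t\! e^{-\nu k^2(2t+t'+t'')}f(|t'-t''|)\,dt'dt''.
\label{transfer}
\end{equation}
Random Galilean invariance requires the result obtained with $f\equiv1$.

This expansion in $g$ is uniform in $N$. The remainder obeys the equation for $\theta$, which does not increase the $L^2$ norm, with a source containing two matrices of the form $L_a$ or $L_a^\dagger$. By H\"older's inequality and $\E\tr(L_a^\dagger L_a)^2=2N$, its rms value per copy is $O[(gkt)^2]$.

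For frozen sweeping, $f=N^{-1}\E\langle A,\cos(\Omega t)A\rangle$ and $\E\|\Omega A\|^2=3k^2v^2N\epsilon$. By the Cauchy-Schwarz inequality and $\Sigma\le9k^2/2$, each of the three Wick pairings in $\E\langle A,\Omega^4A\rangle$ is at most $\frac92k^2v^2\E\|\Omega A\|^2$. Using $\phi^2/2-\phi^4/24\le1-\cos\phi\le\phi^2/2$, we get
\begin{equation}
\tfrac32\epsilon(kvt)^2\big[1-\tfrac98(kvt)^2\big]\le1-f(t)\le\tfrac32\epsilon(kvt)^2 .
\label{frozen}
\end{equation}
So the transfer (\ref{transfer}) becomes independent of $v$ as $N\to\infty$ if and only if $\epsilon\to0$. For white sweeping, $\E W=e^{-D\Sigma t}$. Likewise, for any flow independent of the future of the noise, white sweeping adds exactly the damping operator $-D\Sigma$ to the equation for the single-time triple correlator.

We now bound $\K$ from below. The normalization (\ref{norm}) is not needed for this. For a unit vector $x$ in copy space, split $L_jx$ into its parts along and across $x$:
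\begin{gather}
L_jx=\eta_j(x)\,x+\xi_j(x),\qquad\eta_j(x)=\langle x,L_jx\rangle,\nonumber\\
\sigma^2(x)\equiv\sum_j|\xi_j(x)|^2=\langle x,Mx\rangle-|\eta(x)|^2 .
\label{split}
\end{gather}
By (\ref{lambda}), $|\eta(x)|\le\lambda$. Let $Q_1,Q_2,Q_3$ be any symmetric matrices such that
\begin{equation}
\langle x,Q_ax\rangle\le\sigma^2(x)\quad\text{for all unit }x .
\label{minorant}
\end{equation}

Let $B$ be a real eigentensor of $6\K-\sum_aQ_a^{(a)}$ with the lowest eigenvalue $\omega$. Regard $B$ as a trilinear form, and let it reach its maximum $\beta>0$ over unit vectors at $(x_1,x_2,x_3)$. We shall evaluate the eigenvalue equation at that point. Optimality conditions at the best product approximation of a tensor have been used in a similar way for de Finetti theorems and sum-of-squares relaxations by Jeronimo, Wu and Xu \cite{JWX}.

For any $y_a\perp x_a$ and real $t$,
\[
B(x_1+ty_1,x_2+ty_2,x_3+ty_3)\le\beta\prod_a(1+t^2|y_a|^2)^{1/2}.
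\]
The terms of order $t$ show that $B$ vanishes when exactly one $x_a$ is replaced by $y_a$. The terms of order $t^2$ give
\begin{multline}
B(y_1,y_2,x_3)+B(y_1,x_2,y_3)+B(x_1,y_2,y_3)\\
\le\frac\beta2\sum_a|y_a|^2 .
\label{second}
\end{multline}
By the first of these facts, at $(x_1,x_2,x_3)$ we have
\begin{align*}
M^{(a)}B&=\beta\big[|\eta(x_a)|^2+\sigma^2(x_a)\big],\\
L_j^{(1)}L_j^{(2)}B&=\beta\eta_j(x_1)\eta_j(x_2)+B\big(\xi_j(x_1),\xi_j(x_2),x_3\big),
\end{align*}
and similarly for the other two pairs. Insert these in $6\K=2\sum_aM^{(a)}-2\sum_j\sum_{a<b}L_j^{(a)}L_j^{(b)}$, and use (\ref{second}) with $y_a=\xi_j(x_a)$ for each $j$. The result is
\begin{multline*}
6(\K B)(x_1,x_2,x_3)\\ \ge\beta\sum_a\sigma^2(x_a)+\beta\sum_{a<b}|\eta(x_a)-\eta(x_b)|^2 .
\end{multline*}
At the same point $Q_a^{(a)}B=\beta\langle x_a,Q_ax_a\rangle\le\beta\sigma^2(x_a)$. Hence $\omega\beta\ge0$, which proves the operator inequality
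\begin{equation}
6\K\ \ge\ Q_1^{(1)}+Q_2^{(2)}+Q_3^{(3)} .
\label{key}
\end{equation}

The choice $Q_a=M-\lambda^2I$ satisfies (\ref{minorant}). With (\ref{norm}) it gives a spectral gap that does not involve $N$:
\begin{equation}
\K\ \ge\ \tfrac12(1-\lambda^2).
\label{gap}
\end{equation}
This contains (\ref{main}). By (\ref{Sigma}), the damping operator due to white sweeping is at least $D\kappa(1-\lambda^2)$ on every triad, whatever the state of the flow. For the equilateral triad, (\ref{gap}) and Jensen's inequality give, at all times,
\begin{equation}
e^{-3\epsilon Dk^2t}\le f(t)\le e^{-\frac32(1-\lambda^2)Dk^2t}.
\label{white}
\end{equation}
If the three waves respond independently, as in the DIA, the rate is $3Dk^2$. The correct rate is zero. Every weakly coupled limit retains at least half of the spurious rate.

Two extensions follow from (\ref{key}). Both use $\langle A,Q^{(a)}A\rangle=\tr QM$, which holds for $a=1,3$, and also for $a=2$ if $A$ is totally symmetric. First, for totally symmetric $A$ of any normalization, (\ref{T}) and (\ref{key}) give
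\begin{equation}
2T\le\tr M^2+\lambda^2\tr M .
\label{tetra}
\end{equation}
Thus (\ref{main}) then needs only $\tr M=N$, since this implies $\tr M^2\ge N$. For general $A$ with $\tr M=N$, the choice $Q_2=0$ still gives $\epsilon\ge(1-\lambda^2)/3$. Inequality (\ref{tetra}) concerns the tensor alone. It shows that in any weakly coupled theory with a real symmetric cubic vertex normalized by (\ref{norm}), the limiting weight of the first vertex correction is at most $1/2$.

Second, the maximum in (\ref{lambda}) can be replaced by an average. Return to $M=I$, and call a finite set of unit vectors $x_i$ with weights $\mu_i>0$ a \emph{frame} if $\sum_i\mu_ix_ix_i^T=I$. Put
\[
\Lambda=\max_{\rm frames}\frac1N\sum_i\mu_i|\eta(x_i)|^2\le\lambda^2 .
\]
The convex hull of the points $(xx^T,\sigma^2(x))$, $|x|=1$, is compact. Its lower boundary is a convex function on the positive semidefinite matrices of unit trace, and it equals $1-\Lambda$ at the interior point $I/N$. A supporting plane at that point is a matrix $Q$ that satisfies (\ref{minorant}) and has $\tr Q=N(1-\Lambda)$. Use it in (\ref{key}) on the first and third indices, or on all three. This gives
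\begin{equation}
\epsilon\ge\frac{1-\Lambda}3,\qquad
\epsilon\ge\frac{1-\Lambda}2\ \ \text{($A$ totally symmetric)}.
\label{frame}
\end{equation}

We turn to continuous symmetries. Ordinary Galilean invariance of (\ref{model}) means that $L_h=I$ for some vector $h$ \cite{LPP}. If an orthogonal matrix $R$ preserves $A$, it follows that $L_{Rh}=I$. In \cite{LPP} this was taken to force $R=I$, but it is satisfied whenever $Rh=h$. The matrix model below is a counterexample.

A true restriction follows from (\ref{tetra}). Let $A$ be totally symmetric and invariant under a compact connected group of orthogonal matrices. Let the invariant vectors span a space of dimension $N_0<N$. Let $d\ge1$ be the least dimension of a nonzero orbit in its orthogonal complement. We mark by primes the quantities built from the restriction of $A$ to this complement, so that $M'\le I$.

For a symmetric tensor the maximum (\ref{lambda}) is attained at $x=y=z$ \cite{Banach}, and there $L'_xx=\lambda'x$. This equation holds along the whole orbit of $x$. Differentiating it gives $L'_xy=\lambda'y/2$ for every tangent vector $y$, an eigenvalue familiar from the theory of idempotents \cite{KT}. Therefore
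\[
1\ge\langle x,M'x\rangle=\tr L_x'^2\ge\lambda'^2(1+d/4).
\]
By (\ref{tetra}), $T'\le\frac N2[1+4/(d+4)]$.

Also $|T-T'|\le6N_0$. To see this, let $J$ be the map $(Jx)_{js}=(L_jx)_s$, which is an isometry by (\ref{norm}). Insert the projector on the complement into the six edges of the tetrahedron, one at a time. Each insertion changes the contraction by a sum over $N_0$ invariant unit vectors. Each term is a scalar product of two tensors, obtained from such a vector by two applications of $J$, projections and a permutation of indices. It is thus at most 1 in modulus. Altogether,
\begin{equation}
\epsilon\ge\frac{d}{2(d+4)}-\frac{6N_0}N\ge\frac1{10}-\frac{6N_0}N .
\label{Lie}
\end{equation}
So a connected symmetry group with $o(N)$ singlets is compatible with ordinary Galilean invariance, but not with random Galilean invariance. No assumption on $\lambda$ was needed.

It remains to find which models are nearly invariant. Split copy space into orthogonal blocks, with projectors $P_\alpha$ and dimensions $n_\alpha$, and choose a unit vector $e_\alpha$ in each block. We call the tensor $\bar A$ with matrices
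\begin{equation}
\bar L_j=\sum_\alpha(e_\alpha)_jP_\alpha
\label{dec}
\end{equation}
\emph{decoupled}. In such a model each field $(e_\alpha)_s\bu_s$ solves (\ref{NS}) and advects the other $n_\alpha-1$ fields of its block passively. For a general $A$ obeying (\ref{norm}), define
\begin{gather*}
\rho(x,w)=\|Jx-w\otimes x\|,\qquad r(w)=\rho(w,w)^2,\\
\delta^2=\|A-\bar A\|^2+\sum_\alpha n_\alpha r(e_\alpha).
\end{gather*}
The number $r(e_\alpha)$ is the squared norm of the couplings by which the equation for $(e_\alpha)_s\bu_s$ in model $A$ differs from (\ref{NS}). We shall prove
\begin{equation}
\tfrac15N\epsilon\ \le\ \min_{\bar A}\delta^2\ \le\ CN\epsilon .
\label{rigid}
\end{equation}
Here and below $C$ denotes absolute constants.

For the left inequality, note that $\bar L_j^{(a)}\bar A$ does not depend on $a$. Let $Y_a$ be the collection over $j$ of the tensors
\[
L_j^{(a)}A-\bar L_j^{(a)}\bar A=L_j^{(a)}(A-\bar A)+(L_j-\bar L_j)^{(a)}\bar A .
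\]
The first terms have total squared norm $\|A-\bar A\|^2$. So do the second terms for $a=1,3$, while for $a=2$ they give $\sum_\alpha n_\alpha r(e_\alpha)$. Hence
\[
6N\epsilon=\sum_{a<b}\|Y_a-Y_b\|^2\le3\sum_a\|Y_a\|^2\le3(4+2+4)\delta^2 .
\]

For the right inequality, introduce the cost
\[
c(x,w)=\rho(x,w)^2+|x|^2r(w),
\]
which is at most 8 for unit vectors. Then $\delta^2$ is the sum of $c(o,e_\alpha)$ over the vectors $o$ of orthonormal bases of the blocks. On the unit ball, $\rho$ is Lipschitz with constant 2 in $x$ and 1 in $w$. So for unit $w,w'$,
\begin{equation}
|w-w'|^2\le Cr(w)\ \Longrightarrow\ c(x,w')\le Cc(x,w).
\label{replace}
\end{equation}
We build the blocks in four steps.

The first step produces a frame of small cost. By (\ref{frame}) there is a frame with $\sum_i\mu_i\sigma^2(x_i)\le3N\epsilon$. Put $Z_j=(L_j^{(1)}-L_j^{(2)})A$. The pairs $(1,2)$ and $(2,3)$ contribute equally to (\ref{K}), so $\sum_j\|Z_j\|^2\le3N\epsilon$. For a unit vector $x$,
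\[
\zeta_{jl}(x)\equiv(Z_j)_{slm}x_sx_m=\eta_j\eta_l+\langle\xi_j,\xi_l\rangle-(L_j\eta)_l .
\]
The matrix $\langle\xi_j,\xi_l\rangle$ is positive semidefinite with trace $\sigma^2$. Hence $r(\eta)^{1/2}\le\|\zeta\|+\sigma^2$. Let $w=\eta/|\eta|$, or any unit vector if $\eta=0$. Since $\rho(x,\eta)=\sigma$ and $|w-\eta|\le\sigma^2\le1$, we get $c(x,w)\le C(\sigma^2+\|\zeta\|^2)$. Any matrix $X$ satisfies $\sum_i\mu_i\langle x_i,Xx_i\rangle^2\le\|X\|^2$, so $\sum_i\mu_i\|\zeta(x_i)\|^2\le3N\epsilon$. We have found unit vectors $w_i$ with
\begin{equation}
\sum_i\mu_ic(x_i,w_i)\le CN\epsilon .
\label{step1}
\end{equation}

The second step groups the $w_i$. Set $\gamma=10^{-3}$ and call $w_i$ good if $r(w_i)\le\gamma$. If none is good, (\ref{step1}) bounds $\epsilon$ below by a positive constant, and (\ref{rigid}) follows from $\delta^2\le8N$. Otherwise, go through the good vectors in order of increasing $r$. Keep one if its scalar product with each vector already kept is below $1/2$. Denote the kept vectors by $z_\alpha$, and put $r_\alpha=r(z_\alpha)$.

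The identity $\langle z,L_jw\rangle=\langle w,L_jz\rangle$ implies, for unit vectors,
\[
|\langle w,z\rangle|\,|w-z|\le r(w)^{1/2}+r(z)^{1/2}.
\]
Thus distinct kept vectors have scalar products at most $2\sqrt\gamma$ in modulus, and each good $w_i$ is within $4r(w_i)^{1/2}$ of some $z_{\alpha(i)}$. Give the other $i$ arbitrary labels, at a cost of at most $8\le8r(w_i)/\gamma$ each. By (\ref{replace}),
\begin{equation}
\sum_i\mu_ic(x_i,z_{\alpha(i)})\le CN\epsilon .
\label{step2}
\end{equation}

The third step turns pairwise near-orthogonality into a bound independent of the number of vectors. We claim that there are matrices $F_\alpha\ge0$ with $\sum_\alpha F_\alpha\le I$ and
\begin{equation}
t_\alpha\equiv\langle z_\alpha,(I-F_\alpha)z_\alpha\rangle^{1/2}\le4\sqrt{r_\alpha}.
\label{povm}
\end{equation}
The tool is error reduction by majority vote \cite{vN}. Given a family with all $t_\alpha\le1/4$, complete it by $F_0=I-\sum_\alpha F_\alpha$. Let $H_\alpha$ be the sum of those threefold tensor products of its members in which the label $\alpha$ occurs at least twice. Then $\sum_\alpha H_\alpha\le I$, and the mean of $I-H_\alpha$ in $z_\alpha^{\otimes3}$ is $3t_\alpha^4-2t_\alpha^6$. The isometry $J_3=(I\otimes J)J$ satisfies $\|J_3z_\alpha-z_\alpha^{\otimes3}\|\le2\sqrt{r_\alpha}$. So the new family $J_3^TH_\alpha J_3$ has
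\[
t'_\alpha\le\sqrt3\,t_\alpha^2+2\sqrt{r_\alpha}\le t_\alpha/2+2\sqrt{r_\alpha}\le1/4 .
\]
Any limit point of the iteration satisfies (\ref{povm}).

A starting family is supplied by induction on the number of vectors. When a vector $z$ is added, assign $zz^T$ to it and replace the old $F_\alpha$ by $(I-zz^T)F_\alpha(I-zz^T)$. This gives $t_\alpha^2\le4\gamma+(4\sqrt\gamma+2\sqrt\gamma)^2<1/16$, and the claim is proved.

The vectors $\tilde z_\alpha=F_\alpha z_\alpha$ obey $\tilde z_\alpha\tilde z_\alpha^T\le F_\alpha^2\le F_\alpha$, and so
\begin{equation}
\begin{gathered}
\sum_\alpha\tilde z_\alpha\tilde z_\alpha^T\le I,\qquad\sum_\alpha L_{\tilde z_\alpha}^2\le I,\\
|\tilde z_\alpha-z_\alpha|^2\le16r_\alpha,\qquad 0\le1-|\tilde z_\alpha|^2\le32r_\alpha .
\end{gathered}
\label{bessel}
\end{equation}
Consequently the quadratic form
\begin{align*}
q_\alpha(x)&=\langle x,(1+r_\alpha-L_{\tilde z_\alpha})x\rangle\\
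&=\tfrac12\rho(x,\tilde z_\alpha)^2+\big[r_\alpha+\tfrac12(1-|\tilde z_\alpha|^2)\big]|x|^2
\end{align*}
lies between $c(x,z_\alpha)/C$ and $Cc(x,z_\alpha)$.

The fourth step rounds the frame to a basis, following the method of de la Salle \cite{dlS}. We use an elementary fact. Suppose that $\sum_{k=1}^my_ky_k^T\le I$ in a space of dimension at least $m$. Then there are orthonormal $o_k$ with
\begin{equation}
\langle o_k,y_k\rangle\ge|y_k|^2 .
\label{polar}
\end{equation}
Indeed, the matrix with columns $y_k$ has a polar decomposition $O\sqrt\Gamma$, where the Gram matrix $\Gamma$ is at most $I$. Hence $\sqrt\Gamma\ge\Gamma$, and the columns of $O$ will do.

Let $P$ project on a subspace of dimension $m$. Suppose that labelled vectors $\hat x_i$, not necessarily of unit length, satisfy $\sum_i\hat x_i\hat x_i^T=P$. Choose the $m$ lowest eigenvalues of the direct sum of the forms $q_\alpha$ restricted to the subspace. They have the form $1+r_{\alpha(k)}-\ell_k$, where $\ell_k$ is an eigenvalue of $PL_{\tilde z_{\alpha(k)}}P$ with unit eigenvector $\psi_k$. Their sum is at most $\sum_iq_{\alpha(i)}(\hat x_i)$, because the matrices $\sum_{i:\alpha(i)=\alpha}\hat x_i\hat x_i^T$ lie between 0 and $P$ and have total trace $m$.

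By (\ref{bessel}), $\sum_k\ell_k^2\psi_k\psi_k^T\le P$. Apply (\ref{polar}) to $y_k=\max(\ell_k,0)\psi_k$, choosing the sign of $o_k$ suitably when $\ell_k\le0$. This gives an orthonormal basis of the subspace with $|o_k-\psi_k|^2\le2(1-\ell_k)$. Since $0\le I-L_{\tilde z_\alpha}\le2$, the triangle inequality gives $q_{\alpha(k)}(o_k)\le9q_{\alpha(k)}(\psi_k)$. Therefore
\begin{equation}
\sum_kc(o_k,z_{\alpha(k)})\le C\sum_ic(\hat x_i,z_{\alpha(i)}).
\label{round}
\end{equation}

Apply (\ref{round}) first with $P=I$ and $\hat x_i=\sqrt{\mu_i}\,x_i$. By (\ref{step2}), the resulting basis $o_k$ has total cost at most $CN\epsilon$. Discard the labels it does not use. At most $N$ labels remain, and $\sum_\alpha r_\alpha\le CN\epsilon$. By (\ref{bessel}) and (\ref{polar}) there are orthonormal $e_\alpha$ with $|e_\alpha-\tilde z_\alpha|^2\le1-|\tilde z_\alpha|^2$. Thus $|e_\alpha-z_\alpha|^2\le Cr_\alpha$ and $r(e_\alpha)\le Cr_\alpha$.

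To place each $e_\alpha$ in its own block, put $P=I-\sum_\alpha e_\alpha e_\alpha^T$. Then
\[
\sum_j\|[L_j,P]\|^2=2\sum_{j,\alpha}|PL_je_\alpha|^2\le2\sum_\alpha r(e_\alpha)\le CN\epsilon .
\]
Since $\rho(Po,w)^2\le2\rho(o,w)^2+2\sum_j|[L_j,P]o|^2$, the vectors $Po_k$ also have total cost at most $CN\epsilon$. Apply (\ref{round}) to them, with the remaining labels, and replace $z_\alpha$ by $e_\alpha$ using (\ref{replace}). Finally adjoin each $e_\alpha$ with label $\alpha$, at cost $2r(e_\alpha)$. The vectors with a common label span the blocks of a decoupled tensor with $\delta^2\le CN\epsilon$. This completes the proof of (\ref{rigid}).

We can now place the known models. Kraichnan's random coupling model \cite{Kra61} and the spherical limit of Mou and Weichman \cite{MW} are designed so that vertex corrections vanish, which means $\epsilon\to1$. The same suppression of vertex corrections underlies the melonic models studied before and since \cite{melonic}. Kraichnan found that the DIA violates random Galilean invariance, and traced its $k^{-3/2}$ spectrum to this defect \cite{Kra64}. Eyink and Frisch \cite{EF} point out that restoring the ordinary Galilean group in the random coupling model does not cure it. They also note that no such model has been found for the Lagrangian closures. These are statements about particular constructions. Inequalities (\ref{main}) and (\ref{frozen}) show that no weakly coupled model of the form (\ref{model}) can represent any randomly Galilean invariant theory that reproduces the transfer (\ref{transfer}) with $f\equiv1$.

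The planar model of Kardar and Zee \cite{KZ} shows that our constant cannot be improved. Its copy space consists of the Hermitian $n\times n$ matrices, with $N=n^2$, $\langle X,Y\rangle=\tr XY$ and
\[
L_YX=c_n(YX+XY),\qquad c_n^2=\frac{n}{2(n^2+1)} .
\]
The tensor is totally symmetric and $U(n)$ invariant. It also has $L_h=I$ for $h$ proportional to the unit matrix, so it is the counterexample mentioned above. Here $MX=2c_n^2(nX+I\tr X)$, so $\tr M=N$, and $\lambda=2c_n\to0$. Furthermore $[L_Y,L_Z]X=c_n^2[[Y,Z],X]$, and the map $X\mapsto[Y,X]$ has squared norm $2n\|Y\|^2-2|\tr Y|^2$. Using the last formula twice,
\begin{equation}
\epsilon=\frac1{2N}\sum_{j,l}\|[L_j,L_l]\|^2=\frac{n^2(n^2-1)}{2(n^2+1)^2}\ \longrightarrow\ \frac12 .
\label{planar}
\end{equation}

To satisfy (\ref{norm}) exactly, restrict the model to traceless matrices. As in the derivation of (\ref{Lie}), this changes $T$ and $\tr M$ by $O(1)$. By Schur's lemma $M$ becomes a multiple of $I$, so a rescaling by $1+o(1)$ gives $M=I$, still with $\lambda\to0$ and $\epsilon\to1/2$. Both sides of (\ref{white}) then tend to $e^{-3Dk^2t/2}$, so the upper bound is attained at all times. A direct sum of this model with independent Navier-Stokes fluids, the latter making up a fraction $\phi$ of the copies, has $\Lambda\to\phi$ and $\epsilon\to(1-\phi)/2$. The second bound in (\ref{frame}) is therefore sharp for every $\Lambda$.

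For totally symmetric tensors, the case $\epsilon=0$ of (\ref{rigid}) is the known equivalence between associativity and orthogonal decomposability \cite{BDHR}. Kitaev \cite{Kitaev} proved a dimension-independent stability theorem for $C^*$-algebras whose axioms hold up to uniformly small errors. In (\ref{rigid}) the error is only a mean square, and the tensor need not be totally symmetric.

In summary, weak coupling and random Galilean invariance exclude each other in (\ref{model}). A weakly coupled limit can halve the sweeping error of the DIA, as the planar limit does, but it cannot reduce it further. If the error vanishes, the couplings approach those of independent Navier-Stokes fluids with passive vectors, in the sense of (\ref{rigid}). We have not determined the inertial-range exponents of these models. Nor do the results cover couplings that depend on wave number or time, such as those used to represent eddy-damped closures \cite{EF}.

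\end{document}
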